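\documentclass{amsbook}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fs}{\mathrm{F}^{\sharp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{The Thermodynamic Game of Lattice Fermi Systems: Optimal Error, Range of Validity and Limits of Gibbs States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider fermions or quantum spins in a cube of $N$ sites of $\mathbb{Z}^d$, with a finite range Hamiltonian and a long--range interaction given by a coupling matrix $J$ with uniformly summable rows. No translation invariance is assumed. We show that the thermodynamic game of Bru and de Siqueira Pedra gives the pressure whenever $\Tr J^2=o(N)$, and that this condition cannot be weakened. For $d\geq2$ the error is $\mathcal{O}((\Tr J^2/N)^{1/(d+2)})$, with optimal exponent. More precisely, $n$ repulsive channels cost $(n/N)^{1/d}$ and $n$ attractive channels cost $(n/N)\ln(\e N/n)$, and both orders are attained. The same bounds control the Gibbs state. For translation invariant mean--field models with summable interactions we also answer Ginibre's question for the Gibbs states themselves: under arbitrary boundary conditions, every limit is a mixture of KMS states of the approximating interactions selected by the game.
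\end{abstract}

\maketitle
\tableofcontents

\chapter*{Preface}

A lattice system in a finite box has a single equilibrium state, its Gibbs state. Long--range forces make this state hard to analyze. The Bogoliubov approximation replaces their collective observables by numbers, which leaves a family of short--range Hamiltonians. One then wants to know for which forces this is legitimate, how large the error is, and what survives on the level of states. The last question was raised by Ginibre \cite{Gi} in 1968 for the Bose gas.

Bru and de Siqueira Pedra \cite{BP} treated a Banach space $\mathcal{M}_1$ of translation invariant mean--field models. They proved that the limiting pressure is, up to its sign, the min--max value of a zero--sum game between attraction and repulsion. They also classified the translation invariant equilibrium states by the equilibria of this game. Their method is ergodic theory in infinite volume and yields no rate. It describes Gibbs states after space--averaging, under periodic boundary conditions, or for permutation invariant models.

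Here the game is played in finite volume. We consider Hamiltonians
\[
H=T+\sum_{i,j}J_{ij}A_iA_j
\]
on $N$ sites, where $T$ is any finite range Hamiltonian, the $A_i$ are any local observables, and $J$ is any real symmetric matrix with bounded absolute row sums. The results are as follows.

\begin{itemize}
\item \emph{The optimal error.} The pressure and the game differ by explicit functions of the positive and negative eigenvalues of $J$ (Theorem \ref{thm:main}). Examples attain these orders (Theorem \ref{thm:optimal}).
\item \emph{The whole range.} The game is asymptotically exact for all $T$, all $A_i$ and all temperatures if and only if $\Tr J^2=o(N)$ (Theorem \ref{thm:range}). Models of $\mathcal{M}_1$ with a fixed finite range have $\Tr J^2=\mathcal{O}(1)$.
\item \emph{States.} In this whole range, the Gibbs state is close to a mixture of states that almost solve the gap equations (Theorem \ref{thm:states}). For models of $\mathcal{M}_1$ with summable interactions, every limit of Gibbs states is a mixture of KMS states of the optimal approximating interactions (Theorem \ref{thm:limit}). This needs neither space--averaging nor special boundary conditions.
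\end{itemize}

Part \ref{part:I} contains the definitions and statements. Earlier work is discussed in Section \ref{sec:remarks}. Part \ref{part:II} contains the proofs, and its appendix lists the published results they use.

\mainmatter
\part{Main Results and Discussions}\label{part:I}

\chapter{Fermi Systems on Lattices}

\section{Local fermion algebras and free energies}

Let $\U$ be the CAR algebra of $\mathbb{Z}^d$ with a finite spin set $\mathrm{S}$. We write $\U_Z$ for the algebra of a finite set $Z$, $\U_Z^+$ for its even part, $\U_0$ for the local elements and $\alpha_x$ for the translations. Even elements commute with all elements supported in a disjoint region. For quantum spins, delete the word ``even'' throughout.

Fix $\beta\in(0,\infty)$ and a cube $\Lambda$ with $N=L^d$ sites. Let $S$ denote the von Neumann entropy. For $X=X^*\in\U_\Lambda$ and a state $\sigma$ on $\U_\Lambda$, put
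\[
f_X(\sigma):=\sigma(X)-\beta^{-1}S(\sigma),\qquad \F(X):=-\beta^{-1}\ln\Tr\e^{-\beta X}.
\]
If $\rho[X]$ is the Gibbs state of $X$ and $S(\cdot|\cdot)\geq0$ is the relative entropy, then
\begin{equation}\label{eq:gibbs}
f_X(\sigma)=\F(X)+\beta^{-1}S(\sigma|\rho[X]).
\end{equation}

\section{Models with long--range interactions}

Fix $R,q\in\mathbb{N}$ and $K\geq1$. Let $\Lambda(x):=\{y\in\Lambda:|x-y|_\infty\leq R\}$ and $I:=\Lambda\times\{1,\dots,q\}$. The site of $i\in I$ is denoted by $x_i$.

\begin{definition}[Models]\label{def:model}
A model on $\Lambda$ consists of

(i) self--adjoint elements $T_x\in\U^+_{\Lambda(x)}$, $x\in\Lambda$, with $\|T_x\|\leq K$;

(ii) self--adjoint elements $A_i\in\U^+_{\Lambda(x_i)}$, $i\in I$, with $\|A_i\|\leq1$;

(iii) a real symmetric matrix $J$ indexed by $I$, with $\max_i\sum_j|J_{ij}|\leq K$.

\noindent With $T:=\sum_xT_x$, its Hamiltonian and its pressure are
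\[
H:=T+\sum_{i,j}J_{ij}A_iA_j,\qquad p:=-\F(H)/N.
\]
\end{definition}

Note that $\|J\|\leq K$. Constants $C$ depend only on $d,R,q,K,|\mathrm{S}|$. We write $C_\beta$ for $C(1+\beta^{-1})$ if $d\geq2$, and for a constant that may depend on $\beta$ in any way if $d=1$.

For $v\in\R^I$ let $A(v):=\sum_iv_iA_i$. A state $\sigma$ has the mean $\sigma(A):=(\sigma(A_i))_{i\in I}$ and a real symmetric covariance matrix $\Gamma_\sigma$, defined by
\[
\langle v,\Gamma_\sigma v\rangle:=\sigma(A(v)^2)-\sigma(A(v))^2 .
\]
It satisfies $\Gamma_\sigma\geq0$ and $\Tr\Gamma_\sigma\leq qN$.

\begin{definition}[Reduced free--energy density]
For a state $\sigma$ on $\U_\Lambda$,
\[
g(\sigma):=N^{-1}\{f_T(\sigma)+\langle\sigma(A),J\sigma(A)\rangle\}.
\]
\end{definition}

This is the finite--volume form of \cite[Definition 2.6]{BP}. It is related to the true free energy by
\begin{equation}\label{eq:cov}
f_H(\sigma)=Ng(\sigma)+\Tr(J\Gamma_\sigma).
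\end{equation}

\chapter{Thermodynamics of Long--Range Models}

\section{The thermodynamic game in finite volume}

Write $J=V_+^*V_+-V_-^*V_-$, where $V_\pm$ are linear maps from $\R^I$ into real Hilbert spaces $\mathcal{H}_\pm$. Any such splitting into repulsion and attraction is allowed. One choice is $V_\pm=J_\pm^{1/2}$, where $J_\pm\geq0$ are the positive and negative parts of $J$. Set $b_\pm(\sigma):=N^{-1/2}V_\pm\sigma(A)$.

\begin{definition}[Thermodynamic game]
For $c=(c_-,c_+)\in\mathcal{H}_-\times\mathcal{H}_+$, the approximating Hamiltonian and the payoff are
\begin{align*}
H(c)&:=T+2N^{1/2}A(V_+^*c_+-V_-^*c_-),\\
\mathfrak{f}(c)&:=\|c_-\|^2-\|c_+\|^2+\F(H(c))/N .
\end{align*}
We put $\mathfrak{f}^\sharp(c_-):=\sup_{c_+}\mathfrak{f}(c_-,c_+)$ and $\Fs:=\inf_{c_-}\mathfrak{f}^\sharp(c_-)$.
\end{definition}

By Lemma \ref{lem:game}, the supremum is attained at a unique point $\mathrm{r}_+(c_-)$, and $\Fs=\min g$. In particular $\Fs$ does not depend on the splitting.

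\section{The pressure}

Let $\lambda_1^\pm\geq\lambda_2^\pm\geq\cdots$ be the eigenvalues of $J_\pm$, continued by zeros. Define
\[
\varepsilon_+:=\min_{0\leq n\leq N}\Big\{\lambda^+_{n+1}+\Big(\frac nN\Big)^{1/d}\Big\},\qquad
\varepsilon_-:=\min_{0\leq n\leq N}\Big\{\lambda^-_{n+1}+\frac nN\ln\frac{\e N}{n}\Big\},
\]
where the last term is $0$ for $n=0$.

\begin{theorem}[Pressure and value of the game]\label{thm:main}
For every model:

\emph{(i)} $\ -C_\beta\,\varepsilon_+\leq p+\Fs\leq C_\beta\,\varepsilon_-$.

\emph{(ii)} With $\tau:=N^{-1}\Tr J^2$,
\[
|p+\Fs|\leq\begin{cases}C_\beta\,\tau^{1/(d+2)},&d\geq2,\\ C_\beta\,\tau^{1/3}\ln(\e+\tau^{-1}),&d=1.\end{cases}
\]
\end{theorem}

For $d\geq2$ the constants stay bounded as $\beta\to\infty$, so ground state energies are covered as well. The two error terms have different origins. A repulsion can force coexisting phases to separate in space, and the interfaces cost free energy. The logarithm in $\varepsilon_-$ is the entropy of the fluctuating order parameters.

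\begin{theorem}[Optimality]\label{thm:optimal}
Let $R=q=1$, $K=d$, $L\in\mathbb{N}$ and $1\leq n\leq N$. The following holds with a constant $c_0=c_0(d,\beta)>0$.

\emph{($+$)} Let $d\geq2$ and $\beta\geq\beta_0(d)$. For each $\lambda\in(0,1]$ there is a model with $0\leq J\leq\lambda$, $\operatorname{rank}J\leq n$ and
\[
p+\Fs\leq-c_0\min\{\lambda,(n/N)^{1/d}\}.
\]

\emph{($-$)} Let $d\geq1$ and $\beta\geq1/2$. There is a model with $-1\leq J\leq0$, $\operatorname{rank}J\leq n$ and
\[
p+\Fs\geq c_0\,(n/N)\ln(\e N/n).
\]
\end{theorem}

\begin{remark}[Consequences for $d\geq2$]
Take $L=k\ell$, $n=k^d$ and $\lambda=1/\ell$ in ($+$). Then $\tau\leq\ell^{-d-2}$ and the error is at least $c_0/\ell$. So the exponent $1/(d+2)$ is optimal.

The quantity $\varepsilon_+$ is even optimal under any prescribed upper bounds $1\geq\lambda_1\geq\dots\geq\lambda_N\geq\lambda_{N+1}=0$ on the eigenvalues. Indeed,
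\[
\min_{0\leq n\leq N}\{\lambda_{n+1}+(n/N)^{1/d}\}\leq2\max_{1\leq n\leq N}\min\{\lambda_n,(n/N)^{1/d}\}.
\]
To see this, take on the left the largest $n$ with $\lambda_n>(n/N)^{1/d}$, or $n=0$ if there is none.
\end{remark}

The diagonal terms $J_{ii}A_i^2$ are local and can be included in $T$. Once they are removed, the range of validity of the game is known exactly.

\begin{theorem}[Range of validity]\label{thm:range}
Let $q=1$. Let $(J_L)_{L\in\mathbb{N}}$ be matrices as in Definition \ref{def:model} (iii), with zero diagonal. The following are equivalent:

\emph{(i)} $\Tr J_L^2=o(L^d)$.

\emph{(ii)} For every $\beta$ and every sequence of models with coupling matrices $J_L$, one has $p+\Fs\to0$.
\end{theorem}

\section{Examples of applications}

\subsection{Inhomogeneous interactions}
Since $\tau\leq qK\max|J_{ij}|$, the game is asymptotically exact as soon as all single couplings tend to zero. The background $T$ may be disordered, and it may be at a phase transition. Examples are:
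\begin{itemize}
\item couplings $\pm1/\Delta$ on any graph of maximal degree $\Delta\to\infty$;
\item power laws $|x-y|^{-a}$, $0\leq a\leq d$, divided by their largest row sum;
\item Kac couplings with $|J_{xy}|\leq C\gamma^d(1+\gamma|x-y|)^{-d-1}$ and $\gamma\to0$.
\end{itemize}
In the last case the error is $\mathcal{O}(\gamma^{d/(d+2)})$ for $d\geq2$, uniformly in the volume. Attractive and repulsive Kac terms with unrelated ranges may be added together.

\subsection{Translation invariant mean--field models}\label{sec:M1}
We recall the setting of \cite{BP}. The space $\mathcal{W}_1$ consists of the translation invariant, even, self--adjoint interactions with $\sum_{Z\ni0}\|\Phi_Z\|/|Z|<\infty$. A model $\m\in\mathcal{M}_1$ consists of $\Phi\in\mathcal{W}_1$ and two square integrable maps $a\mapsto\Phi_a,\Phi'_a\in\mathcal{W}_1$ on a measure space $(\mathcal{A},\mathfrak{a})$. Signs $\gamma_a\in\{-1,1\}$ are fixed. Put $\Psi_a:=\Phi_a+\mathrm{i}\Phi'_a$, $\Lambda_l:=\{-l,\dots,l\}^d$ and $U_l^\Phi:=\sum_{Z\subseteq\Lambda_l}\Phi_Z$. The internal energy is
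\[
U_l:=U_l^\Phi+|\Lambda_l|^{-1}\int\gamma_a\,(U_l^{\Psi_a})^*U_l^{\Psi_a}\,\dd\mathfrak{a}(a),
\]
and $p_l$ is its pressure. The approximating interactions are
\[
\Phi(c):=\Phi+\int\gamma_a(c_a\Psi_a^*+\bar c_a\Psi_a)\,\dd\mathfrak{a}(a),\qquad c\in L^2(\mathcal{A},\mathbb{C}).
\]
Let $P(c)$ be the infinite--volume pressure of $\Phi(c)$, and let $L^2_\pm$ consist of the functions supported on $\{\gamma_a=\pm1\}$. The game of \cite{BP} is
\[
\Fs_\m:=\inf_{c_-\in L_-^2}\ \sup_{c_+\in L_+^2}\{\|c_-\|^2-\|c_+\|^2-P(c_-+c_+)\}.
\]
Its set of optimal $c_-$ is denoted by $\mathcal{C}_\m^\sharp$, and the optimal reply to $c_-$ by $\mathrm{r}_+^\m(c_-)$. We say that $\m$ has \emph{bounded range} if $\Phi$ and all $\Phi_a,\Phi_a'$ have range at most some common $R$.

\begin{corollary}[Rate of convergence in $\mathcal{M}_1$]\label{cor:M1}
If $\m$ has bounded range, then $p_l+\Fs_\m$ is $\mathcal{O}(l^{-1})$ for $d\geq2$ and $\mathcal{O}(l^{-1}\ln l)$ for $d=1$.
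\end{corollary}

\begin{proof}
The interactions of range $R$ form a finite dimensional space. Let $\Theta^1,\dots,\Theta^q$ be a basis of unit vectors of it, and write $\Psi_a=\sum_k\psi_k(a)\Theta^k$ with $\psi_k\in L^2$. Put
\[
A_{(x,k)}:=\sum_{x\in Z\subseteq\Lambda_l}\Theta_Z^k/|Z|,\qquad
V_\pm v:=N^{-1/2}\mathbf{1}_{\{\gamma_a=\pm1\}}\sum_{x,k}v_{(x,k)}\psi_k\in L^2_\pm,
\]
and define $T_x$ from $\Phi$ in the same way. Then $J$ has rank at most $q$ and entries $\mathcal{O}(N^{-1})$. Moreover $H(c)=U_l^{\Phi(c_-+c_+)}$, and
\[
U_l-H=N^{-1}\int\gamma_a\,\mathrm{i}[U_l^{\Phi_a},U_l^{\Phi_a'}]\,\dd\mathfrak{a}(a)
\]
is bounded uniformly in $l$. By Theorem \ref{thm:main} (i), $p_l+\Fs$ obeys the asserted bounds.

The functions $-\F(H(c))/N$ and $P$ are Lipschitz in $c$, uniformly in $l$. Hence both games may be restricted to fixed balls. On these balls the two functions differ by a surface term $\mathcal{O}(l^{-1})$, as one sees by tiling a large cube with copies of $\Lambda_l$. Thus $\Fs-\Fs_\m=\mathcal{O}(l^{-1})$.
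\end{proof}

Models of bounded range are dense in $\mathcal{M}_1$. Both $p_l$ and $\Fs_\m$ are locally Lipschitz in $\m$, uniformly in $l$. So the corollary contains the identity $\lim p_l=-\Fs_\m$ of \cite[Theorem 2.36 ($\sharp$)]{BP} for all of $\mathcal{M}_1$.

\section{Gap equations and Gibbs states}

We compare states in finite volume by their mean local distance
\[
D(\rho,\rho'):=N^{-1}\sum_{x\in\Lambda}\big\|(\rho-\rho')|_{\U_{\Lambda(x)}}\big\|.
\]
The norm is taken before the average, so $D$ detects spatial profiles. Since $R$ may be enlarged, windows of any fixed size are allowed.

\begin{theorem}[Gap equations in finite volume]\label{thm:states}
For every model there are finitely many even states $\sigma_k$ and a probability vector $(t_k)$ with the following property. Put $c^k_-:=b_-(\sigma_k)$ and $c^k_+:=\mathrm{r}_+(c^k_-)$. Then
\begin{multline*}
D\Big(\rho[H],\sum_kt_k\sigma_k\Big)
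+\sum_kt_k\Big\{\big(\mathfrak{f}^\sharp(c^k_-)-\Fs\big)+\|b_+(\sigma_k)-c^k_+\|^2\\
+\frac{S(\sigma_k|\rho[H(c^k)])}{\beta N}\Big\}\leq C_\beta(\varepsilon_++\varepsilon_-).
\end{multline*}
\end{theorem}

All terms on the left are non--negative. So, on average over $k$, the strategy $c^k$ is almost optimal, $\sigma_k$ almost solves the gap equations, and $\sigma_k$ is almost in equilibrium for $H(c^k)$. This is a quantitative counterpart of \cite[Theorems 2.21, 2.29 and 2.39]{BP} without translation invariance.

We now turn to limits of the Gibbs states at a fixed location, for $\m\in\mathcal{M}_1$. Let $E_1$ be the set of translation invariant states, $s$ the entropy density and $e_\Phi$ the energy density. For $\rho\in E_1$ put
\[
c_a(\rho):=e_{\Phi_a}(\rho)+\mathrm{i}e_{\Phi'_a}(\rho),\qquad
e_\m(\rho):=e_\Phi(\rho)+\int\gamma_a|c_a(\rho)|^2\,\dd\mathfrak{a}(a).
\]
Let $\hat M_\m$ be the set of minimizers of $g_\m:=e_\m-\beta^{-1}s$ on $E_1$.

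Limits of Gibbs states need not be translation invariant, even for local interactions. We therefore need a local notion of equilibrium, and a summability condition under which it makes sense.

\begin{definition}[Summable models and KMS states]
Let $\|\Phi\|_*:=\sum_{Z\ni0}\|\Phi_Z\|$. The model $\m$ is \emph{summable} if
\[
\|\Phi\|_*+\int\|\Psi_a\|_*^2\,\dd\mathfrak{a}(a)<\infty .
\]
If $\|\Phi\|_*<\infty$, let $\delta_\Phi(Y):=\sum_Z[\Phi_Z,Y]$ for $Y\in\U_0$. A state $\omega$ is a \emph{KMS state} of $\Phi$ if
\begin{equation}\label{eq:kms}
\beta\,\omega(Y^*\delta_\Phi(Y))\geq(1+t)\,\omega(Y^*Y)-\e^t\omega(YY^*)
\end{equation}
for all $Y\in\U_0$ and $t\in\R$.
\end{definition}

Optimizing over $t$ turns \eqref{eq:kms} into the energy--entropy balance inequality. It is equivalent to the usual KMS condition whenever $\U_0$ is a core for the generator of the dynamics, for instance at finite range \cite[Theorem 5.3.15]{BR}.

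\begin{theorem}[Limits of Gibbs states]\label{thm:limit}
Let $\m\in\mathcal{M}_1$ be summable. Let $l'=l'(l)\leq l$ satisfy $l'/l\to1$, and let $W_l$ be any self--adjoint element of $\U^+_{\Lambda_l\setminus\Lambda_{l'}}$. Then every weak$^*$--accumulation point $\omega$ of the Gibbs states $\rho[U_l+W_l]$ has the form
\[
\omega=\int_{\hat M_\m}\omega_\rho\,\dd\nu(\rho),
\]
with a probability measure $\nu$ on $\hat M_\m$. For $\nu$--almost every $\rho$, the state $\omega_\rho$ is a KMS state of $\Phi(c(\rho))$, and
\[
c(\rho)=c_-+\mathrm{r}^\m_+(c_-)\quad\text{for some }c_-\in\mathcal{C}_\m^\sharp .
\]
\end{theorem}

No bound on the norm or on the range of the boundary term $W_l$ is needed. The choice $W_l=0$ gives free boundary conditions.

\begin{corollary}[Gibbs states and generalized equilibrium states]
Assume in addition that $\m$ has bounded range, and that $\Phi(c_-+\mathrm{r}^\m_+(c_-))$ has only one KMS state for each $c_-\in\mathcal{C}^\sharp_\m$. Then $\omega$ is translation invariant and belongs to the set $\mathit{\Omega}^\sharp_\m$ of generalized equilibrium states of \cite{BP}.
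\end{corollary}

\begin{proof}
By (A5) and (A1) of the appendix, each $\rho\in\hat M_\m$ is a KMS state of $\Phi(c(\rho))$. Hence $\omega_\rho=\rho$ almost everywhere. So $\omega$ lies in the closed convex hull of $\hat M_\m$, which is $\mathit{\Omega}^\sharp_\m$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Comparison with the approximating Hamiltonian method}
The method of Bogoliubov Jr.\ and his coworkers \cite{Bo,BBZKT,BT} treats finitely many channels. For repulsions it assumes an ergodicity condition, see \cite[Section 10.2]{BP}. We take two ideas from it: the use of auxiliary fields, and Ginibre's bound on fluctuations by susceptibilities. Instead of integrating over the fields, we evaluate at a minimizer. The repulsive bound replaces the ergodicity condition by an explicit phase--separated state.

The closest work is \cite{BP}, where the game and the functional $g$ come from. Macroscopically inhomogeneous models were studied in \cite{BP2}, and Kac limits taken after the thermodynamic limit in \cite{BPR}. Non--quadratic mean fields appear in \cite{DMNR}. The recent paper \cite{BPL} extends the linearization to abstract variational problems. Our question is a different one, namely the distance between the finite system and its variational problem.

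For permutation invariant models, equilibrium states were analyzed through energy--entropy balance in \cite{FSV}. The equivalence of the KMS condition and the variational principle for translation invariant states of mean--field models is treated in \cite{BPM}. The Gibbs states of Theorem \ref{thm:limit} include those whose limits are left undetermined in \cite[Sections 2.6 and 3.4]{BP}.

\subsection{Comparison with the naive mean--field approximation}
For classical spins with a \emph{product} reference measure, the condition $\Tr J^2=o(N)$ is due to Basak and Mukherjee \cite{BM}. In that setting Eldan \cite{El} proved a spectral bound of the type of $\varepsilon_-$, Augeri \cite{Au} proved the rate $\tau^{1/2}$, and Eldan and Gross \cite{EG} gave a decomposition that is a model for Theorem \ref{thm:states}. For product approximations of quantum systems see \cite{Be}. These results do not keep a short--range interaction in the approximating model. By Theorem \ref{thm:optimal}, the rate $\tau^{1/2}$ fails when one is present.

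Our rounding argument iterates the Shapley--Folkman lemma \cite{St}, in the manner of Beck and Fiala \cite{BF}. The example in Theorem \ref{thm:optimal} ($+$) uses surface order large deviations of the Ising model, a phenomenon established by Schonmann \cite{Sc}.

\subsection{What is not proved}
The rates require $T$ and the $A_i$ to have finite range. The attractive bound is shown to be optimal for each rank, not for each spectral profile. Theorem \ref{thm:limit} locates the support of $\nu$ but does not compute the weights, which can depend on $W_l$.

\part{Proofs and Complementary Results}\label{part:II}

\chapter{The Game and Quantum Fluctuations}

For self--adjoint elements $Y=(Y_i)_{i\in I}$ and a real symmetric matrix $M$, write $\langle Y,MY\rangle:=\sum_{i,j}M_{ij}Y_iY_j$. Diagonalizing $M$ shows that this operator is positive if $M\geq0$. In particular, for an orthogonal projection $P$ of $\R^I$,
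\begin{equation}\label{eq:bessel}
0\leq\langle Y,PY\rangle\leq\sum_iY_i^2 .
\end{equation}

\section{The game as a variational problem over states}

\begin{lemma}[Value of the game]\label{lem:game}
The maximizer $\mathrm{r}_+(c_-)$ exists and is unique, and $\Fs=\min g$. For any state $\sigma$, with $c_-:=b_-(\sigma)$ and $c_+:=\mathrm{r}_+(c_-)$,
\begin{equation}\label{eq:identity}
g(\sigma)=\mathfrak{f}^\sharp(c_-)+\|b_+(\sigma)-c_+\|^2+\frac{S(\sigma|\rho[H(c)])}{\beta N}.
\end{equation}
Every minimizer $\sigma$ of $g$ equals $\rho[T+2A(J\sigma(A))]$, and is therefore even.
\end{lemma}

\begin{proof}
The map $c_+\mapsto\F(H(c))$ is smooth, concave and Lipschitz, and it depends on finitely many coordinates only. So $\mathfrak{f}(c_-,\cdot)$ has a unique maximizer, characterized by $c_+=b_+(\rho[H(c)])$. Completing squares in \eqref{eq:gibbs} gives, for all $\sigma$ and $c$,
\[
g(\sigma)=\mathfrak{f}(c)+\|b_+(\sigma)-c_+\|^2-\|b_-(\sigma)-c_-\|^2+\frac{S(\sigma|\rho[H(c)])}{\beta N}.
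\]
This proves \eqref{eq:identity}, and hence $g\geq\Fs$. For arbitrary $c_-$, the choice $c_+=\mathrm{r}_+(c_-)$, $\sigma=\rho[H(c)]$ gives $g(\sigma)\leq\mathfrak{f}^\sharp(c_-)$. Thus $\min g=\Fs$.

At a minimizer the last two terms of \eqref{eq:identity} vanish. Hence $\sigma=\rho[H(c)]$ with $c_\pm=b_\pm(\sigma)$, which is the last assertion.
\end{proof}

\section{Commutator estimates}

\begin{lemma}[Double commutators]\label{lem:comm}
\emph{(i)} For all $v\in\R^I$, $\|[A(v),[H,A(v)]]\|\leq C|v|^2$.

\emph{(ii)} Let $v_1,\dots,v_n\in\R^I$ be orthonormal and $b\in\R^n$. Put
\[
B_k:=A(v_k),\qquad X_b:=\sum_k(B_k-b_k)^2,\qquad\mathcal{D}(Y):=\sum_k[B_k,[Y,B_k]].
\]
Then $\mathcal{D}(X_b)\leq X_b+Cn$.
\end{lemma}

\begin{proof}
Let $w_x(v):=\sum_{i:|x_i-x|_\infty\leq4R}|v_i|$, so that $\sum_xw_x(v)^2\leq C|v|^2$. For $Y\in\U^+_{\Lambda(x)}$ with $\|Y\|\leq1$, locality gives
\begin{equation}\label{eq:local}
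\|[A(v),Y]\|\leq2w_x(v),\qquad\|[A(v),[A(v),Y]]\|\leq4w_x(v)^2 .
\end{equation}
By the Leibniz rule, the double commutator of $A_iA_j$ has norm at most $8(w_{x_i}(v)^2+w_{x_j}(v)^2)$. Summing with the row bound on $J$, and adding the terms $T_x$, gives (i).

For (ii), the Leibniz rule gives
\[
\mathcal{D}(X_b)=\sum_j\{\mathcal{D}(B_j),B_j-b_j\}+2\sum_{j,k}(\mathrm{i}[B_k,B_j])^2 .
\]
We use $\{Y,Y'\}\leq Y^2+Y'^2$, and then \eqref{eq:bessel} for the projection $P$ onto the span of the $v_k$. This yields
\[
\mathcal{D}(X_b)\leq X_b+\sum_{i\in I}\mathcal{D}(A_i)^2+2\sum_{i\in I}\sum_k(\mathrm{i}[B_k,A_i])^2 .
\]
Let $u_x:=\sum_kw_x(v_k)^2$. Then $u_x\leq C\sum_{i:|x_i-x|_\infty\leq4R}P_{ii}$, so $u_x\leq C$ and $\sum_xu_x\leq Cn$. By \eqref{eq:local}, the last two sums are together at most $q\sum_x(16u_x^2+8u_x)\leq Cn$.
\end{proof}

\chapter{Analysis of the Pressure}

\section{Long--range attractions}

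We show that, for $0\leq n\leq N$,
\begin{equation}\label{eq:attr}
N\Fs-\F(H)\leq qN\lambda^-_{n+1}+Cn+\beta^{-1}n\ln(KN/n).
\end{equation}
This is the upper bound in Theorem \ref{thm:main} (i). For $n=0$ it follows from \eqref{eq:cov} with $\sigma=\rho[H]$.

Let $n\geq1$. Take orthonormal eigenvectors $v_1,\dots,v_n$ for the $n$ lowest eigenvalues of $J$, and let $P$ project onto their span. Then $J\geq-\lambda^-_{n+1}-KP$. In the notation of Lemma \ref{lem:comm}, define for $\theta\geq0$
\[
\phi(\theta):=\min_\sigma\{f_H(\sigma)+\theta\Tr(P\Gamma_\sigma)\}=\min_{b\in\R^n}\F(H+\theta X_b).
\]
The two expressions agree because $\Tr(P\Gamma_\sigma)=\min_b\sigma(X_b)$. The function $\phi$ is concave with slopes in $[0,qN]$, and $\phi(0)=\F(H)$. By \eqref{eq:cov},
\begin{equation}\label{eq:phiK}
\phi(K)\geq N\Fs-qN\lambda^-_{n+1}.
\end{equation}

\begin{lemma}[Cost of suppressing fluctuations]\label{lem:slope}
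For almost every $\theta\in(0,K)$,
\[
\phi'(\theta)\leq\frac{n}{\beta\theta}+\frac{Cn}{\sqrt\theta}.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be differentiable at $\theta$. Let $\sigma$ be a minimizer and put $b_k:=\sigma(B_k)$. Then $y:=\phi'(\theta)=\sigma(X_b)$. Moreover $\sigma=\rho[H+\theta X_b]$, and $b$ minimizes $b'\mapsto\F(H+\theta X_{b'})$.

The second derivative of this map at $b$ in the $k$th direction is $2\theta-4\theta^2\chi(B_k)$, where $\chi$ is the susceptibility of (A2). Hence $\chi(B_k)\leq(2\theta)^{-1}$. We sum (A2) over $k$, and then use the Cauchy--Schwarz inequality and Lemma \ref{lem:comm}:
\[
y\leq\frac n{2\beta\theta}+\frac12\Big(\frac n{2\theta}\,\sigma\big(\mathcal{D}(H+\theta X_b)\big)\Big)^{1/2}
\leq\frac n{2\beta\theta}+\frac{Cn}{\sqrt\theta}+\sqrt{ny}.
\]
Since $\sqrt{ny}\leq(n+y)/2$ and $\theta\leq K$, the lemma follows.
\end{proof}

Now $\phi(n/N)\leq\F(H)+qn$. Integrating Lemma \ref{lem:slope} from $n/N$ to $K$ and using \eqref{eq:phiK} proves \eqref{eq:attr}.

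\section{Long--range repulsions}

We show that, for $0\leq n\leq N$,
\begin{equation}\label{eq:rep}
\F(H)-N\Fs\leq C_\beta\big(N\lambda^+_{n+1}+n^{1/d}N^{1-1/d}\big).
\end{equation}
This is the lower bound in Theorem \ref{thm:main} (i).

Let $\rho_*$ minimize $g$, and put $m:=\rho_*(A)$ and $T':=T+2A(Jm)$. By the row bound, $T'=\sum_xT'_x$ with $T_x'\in\U^+_{\Lambda(x)}$ and $\|T_x'\|\leq C$. By Lemma \ref{lem:game}, $\rho_*=\rho[T']$ and $N\Fs=\F(T')-\langle m,Jm\rangle$. Therefore, for every state $\sigma$,
\begin{equation}\label{eq:trial}
\F(H)-N\Fs\leq f_{T'}(\sigma)-\F(T')+\sigma\big(\langle A-m,J(A-m)\rangle\big).
\end{equation}

For $\sigma=\rho_*$ the right side is $\Tr(J\Gamma_{\rho_*})$. This settles the case $n=0$. It also settles $d=1$. There the Jordan--Wigner transformation maps even elements supported in an interval to spin observables supported in that interval. So (A4) gives $\|\Gamma_{\rho_*}\|\leq C_\beta$, and
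\[
\Tr(J\Gamma_{\rho_*})\leq C_\beta\Tr J_+\leq C_\beta(Kn+qN\lambda^+_{n+1}).
\]

From now on $d\geq2$ and $n\geq1$. The state $\rho_*$ may now be a mixture of phases, with macroscopic fluctuations. We first replace it by a mixture of states with small fluctuations. We then arrange these states side by side in space.

\begin{lemma}[Mixtures of states with small fluctuations]\label{lem:phases}
Let $\theta\in(0,1]$. There are finitely many even states $\sigma_k$ with $\Gamma_{\sigma_k}\leq\kappa:=C_\beta/\theta$, and a probability vector $(t_k)$, such that $\bar m:=\sum_kt_k\sigma_k(A)$ satisfies
\[
\sum_kt_kf_{T'}(\sigma_k)\leq\F(T')+\theta qN,\qquad|\bar m-m|^2\leq2\theta qN .
\]
\end{lemma}

\begin{proof}
Fix $u\in[-1,1]^I$ and put $X:=T'+A(u)$. The function
\[
\R^I\ni b\mapsto\theta|b|^2+\F(X-2\theta A(b))
\]
is smooth and coercive. Let $b$ be a minimizer and $\sigma:=\rho[X-2\theta A(b)]$. The first order condition is $b=\sigma(A)$, so $|b_i|\leq1$. The second order condition is $\chi(A(v))\leq|v|^2/(2\theta)$ for all $v$.

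Lemma \ref{lem:comm} (i) applies to $X-2\theta A(b)$, with $J=0$ and a larger $K$. Thus (A2) gives
\[
\Gamma_\sigma\leq(2\beta\theta)^{-1}+C\theta^{-1/2}\leq\kappa .
\]
The minimal value of the function is $f_X(\sigma)-\theta|b|^2$. It is at most the value at $b=0$, which is $\F(X)\leq f_X(\rho_*)$. Hence
\[
f_{T'}(\sigma)+\langle u,\sigma(A)-m\rangle\leq\F(T')+\theta qN .
\]
The even states with $\Gamma_\sigma\leq\kappa$ form a compact set, and $u$ was arbitrary. By (A3) there is a finite mixture of such states with
\[
\sum_kt_kf_{T'}(\sigma_k)+\sum_i|\bar m_i-m_i|\leq\F(T')+\theta qN .
\]
Since $f_{T'}\geq\F(T')$ and $|\bar m_i-m_i|\leq2$, both claims follow.
\end{proof}

A \emph{box} is a product of integer intervals. To \emph{split} a box is to halve, as evenly as possible, each of its sides of length at least two.

\begin{lemma}[Rounding with small interfaces]\label{lem:round}
Let $d\geq2$ and $1\leq n\leq N$, and let $(t_k)$ be a finite probability vector. For boxes $Q\subseteq\Lambda$, let $\varphi_k(Q)\in\R$ and $y_k(Q)\in\R^n$ be such that
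\[
\varphi_k(Q)\geq\sum_{Q'}\varphi_k(Q'),\qquad y_k(Q)=\sum_{Q'}y_k(Q')
\]
whenever $Q$ is split into the boxes $Q'$. Then there are a partition of $\Lambda$ into boxes $Q$ and probability vectors $(t_{Q,k})_k$ with the following properties:

\emph{(i)} $\sum_{Q,k}t_{Q,k}\varphi_k(Q)\leq\sum_kt_k\varphi_k(\Lambda)$ and $\sum_{Q,k}t_{Q,k}y_k(Q)=\sum_kt_ky_k(\Lambda)$.

\emph{(ii)} All these vectors are point masses, except on at most $n$ one--site boxes.

\emph{(iii)} The set $\partial$ of sites $x$ for which $\Lambda(x)$ meets more than one box satisfies $|\partial|\leq Cn^{1/d}L^{d-1}$.
\end{lemma}

\begin{proof}
We proceed in stages $j=0,1,\dots$ and maintain (i). At stage $j$ some boxes are \emph{settled} and carry point masses. The others are \emph{open}. There are at most $\min\{n,2^{jd}\}$ open boxes, and their sides are at most $\lceil L/2^j\rceil$. At stage $0$ the only box is $\Lambda$. It is open and carries $(t_k)$.

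If $2^j<L$, split all open boxes and let the $r$ resulting boxes inherit their weights. This preserves (i). Now consider all families of probability vectors on these $r$ boxes that have the same value of $\sum t_{Q,k}y_k(Q)$. They form a non--empty polytope, defined by non--negativity and $r+n$ linear equations. Pass to a vertex that minimizes $\sum t_{Q,k}\varphi_k(Q)$. This also preserves (i).

A vertex has at most $r+n$ non--zero coordinates, and each box has at least one. So at most $n$ boxes do not carry a point mass. These stay open, and the others become settled. We stop when $2^j\geq L$, which gives (ii).

If $x\in\partial$, then at some stage $\Lambda(x)$ lies in an open box and is cut when this box is split. So $x$ lies in that box, within distance $R$ of one of at most $d$ cutting hyperplanes. Hence
\[
|\partial|\leq C\sum_{j\geq0}\min\{n,2^{jd}\}\,(L/2^j)^{d-1}.
\]
The terms grow geometrically until $2^j$ reaches $n^{1/d}$. Since $d\geq2$, they decay geometrically afterwards. This gives (iii).
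\end{proof}

\begin{proof}[Proof of \eqref{eq:rep} for $d\geq2$]
Let $P$ be the projection onto orthonormal eigenvectors for the $n$ highest eigenvalues of $J$, so that $J\leq\lambda^+_{n+1}+KP$. Take $\sigma_k$ and $t_k$ from Lemma \ref{lem:phases}, with $\theta:=(n/N)^{1/2}$. Apply Lemma \ref{lem:round} to
\[
\varphi_k(Q):=\sum_{x\in Q}\sigma_k(T_x')-\beta^{-1}S(\sigma_k|_{\U_Q}),\qquad
y_k(Q):=P\big(\mathbf{1}_{\{x_i\in Q\}}\sigma_k(A_i)\big)_{i\in I}.
\]
Its hypothesis holds by subadditivity of the entropy.

If $Q$ carries a point mass, let $k(Q)$ be its position. On the exceptional one--site boxes, let $k(Q)$ minimize $\varphi_k(Q)$. Put $\mu_i:=\sigma_{k(Q)}(A_i)$ for $x_i\in Q$. The exceptional boxes affect at most $qn$ coordinates, each by at most $2$. Thus
\[
\sum_Q\varphi_{k(Q)}(Q)\leq\F(T')+\theta qN,\qquad|P(\mu-\bar m)|^2\leq4qn .
\]

Let $\sigma$ be the product of the even states $\sigma_{k(Q)}|_{\U_Q}$. Its entropy is the sum of their entropies. For $x\in Q\setminus\partial$ it agrees with $\sigma_{k(Q)}$ on $\U_{\Lambda(x)}$. Hence
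\begin{equation}\label{eq:free}
f_{T'}(\sigma)\leq\F(T')+\theta qN+C|\partial| .
\end{equation}

Let $I^\circ:=\{i:x_i\notin\partial\}$. For $i\in I^\circ$ we have $\sigma(A_i)=\mu_i$. The restriction of $\Gamma_\sigma$ to $I^\circ$ is block diagonal, and its blocks are principal submatrices of the $\Gamma_{\sigma_k}$. So this restriction is at most $\kappa$. Decompose
\[
A-m=\mathbf{1}_{I^\circ}(A-\mu)+\mathbf{1}_{I\setminus I^\circ}(A-\mu)+(\mu-\bar m)+(\bar m-m).
\]
The map $Y\mapsto\sigma(\langle Y,PY\rangle)$ is a positive quadratic form. Using \eqref{eq:bessel} for the second term, we get
\begin{equation}\label{eq:fluct}
\sigma\big(\langle A-m,P(A-m)\rangle\big)\leq4\big(n\kappa+4q|\partial|+4qn+2\theta qN\big).
\end{equation}
Insert \eqref{eq:free} and \eqref{eq:fluct} into \eqref{eq:trial}:
\[
\F(H)-N\Fs\leq4qN\lambda^+_{n+1}+C_\beta\sqrt{nN}+Cn^{1/d}L^{d-1}.
\]
Since $\sqrt{nN}\leq n^{1/d}N^{1-1/d}$ for $d\geq2$, this is \eqref{eq:rep}.
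\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from \eqref{eq:attr} and \eqref{eq:rep}. For (ii), take $n=0$ if $\tau>1$ or $\tau=0$. Otherwise take $n:=\lfloor N\tau^{d/(d+2)}\rfloor$. Then
\[
\lambda^\pm_{n+1}\leq\big(N\tau/(n+1)\big)^{1/2}\leq\tau^{1/(d+2)},\qquad(n/N)^{1/d}\leq\tau^{1/(d+2)}.
\]
It remains to note that $t\ln(\e/t)$ is increasing on $(0,1]$ and is at most $2\sqrt t$ there.
\end{proof}

\chapter{Analysis of Gibbs States}

\section{Finite volume}

\begin{proof}[Proof of Theorem \ref{thm:states}]
Let $W=\sum_xW_x$ with self--adjoint $W_x\in\U^+_{\Lambda(x)}$ and $\|W_x\|\leq1$. Apply Lemma \ref{lem:game} and Theorem \ref{thm:main} to the model with $T+W$ in place of $T$. This gives an even state $\sigma$ with
\[
Ng(\sigma)+\sigma(W)\leq\F(H+W)+C_\beta N\varepsilon_- .
\]
By \eqref{eq:gibbs} and Theorem \ref{thm:main} for the original model,
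\[
\F(H+W)\leq\F(H)+\rho[H](W)\leq N\Fs+\rho[H](W)+C_\beta N\varepsilon_+ .
\]
By (A3), a single finite mixture of even states satisfies
\[
\sum_kt_k\big(g(\sigma_k)-\Fs\big)+N^{-1}\Big(\sum_kt_k\sigma_k-\rho[H]\Big)(W)\leq C_\beta(\varepsilon_++\varepsilon_-)
\]
for all such $W$. All states involved are even, so the supremum of the second term over $W$ is $D(\rho[H],\sum_kt_k\sigma_k)$. Now insert \eqref{eq:identity}.
\end{proof}

\section{Infinite volume}

We prove Theorem \ref{thm:limit}. Write $N:=|\Lambda_l|$, $H_l:=U_l+W_l$ and $\rho_l:=\rho[H_l]$. After adding a constant to $W_l$, we may assume that its lowest eigenvalue is $0$. Limits of expectations are taken along a fixed free ultrafilter along which $\rho_l\to\omega$.

Let $\mathfrak{B}$ be the $C^*$--algebra of bounded sequences $X_l\in\U_{\Lambda_l}$, modulo null sequences. It contains $\U$, and $\Omega:=\lim\rho_l$ is a state on $\mathfrak{B}$. For even $B\in\U_0$ put
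\[
z_l(B):=N^{-1}\sum_x\alpha_x(B),
\]
where $x$ runs over the shifts that move a fixed support of $B$ into $\Lambda_{l'}$. These operators commute with $W_l$. Their classes commute with each other and with $\U$. Let $\mathfrak{Z}$ be the commutative $C^*$--algebra they generate.

The map sending $B$ to the class of $z_l(B)$ is linear, unital, positive and translation invariant. So each character of $\mathfrak{Z}$ defines an element of $E_1$, injectively and continuously. Gelfand duality gives a $*$--homomorphism $\pi:C(E_1)\to\mathfrak{Z}$ that sends $\rho\mapsto\rho(B)$ to the class of $z_l(B)$. It extends to a $*$--homomorphism
\[
\pi:C(E_1,\U)=C(E_1)\otimes\U\to\mathfrak{B}.
\]
Since $\U$ is separable, the Radon--Nikodym theorem gives a probability measure $\nu$ on $E_1$ and a measurable family of states $\omega_\rho$ such that
\begin{equation}\label{eq:disint}
\Omega(\pi(G))=\int\omega_\rho(G(\rho))\,\dd\nu(\rho),\qquad G\in C(E_1,\U).
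\end{equation}
In particular $\omega=\int\omega_\rho\,\dd\nu(\rho)$.

The class of $U_l^\Phi/N$ is $\pi(e_\Phi)$. This is clear for finite range, and follows in general by density. Also $[U^\Phi_l,Y]\to\delta_\Phi(Y)$ for $Y\in\U_0$ if $\|\Phi\|_*<\infty$, and $[W_l,Y]=0$ for large $l$. By the Leibniz rule and Bochner integration over $a$, we obtain in $\mathfrak{B}$
\begin{equation}\label{eq:classes}
(U_l/N)_l=\pi(e_\m),\qquad([H_l,Y])_l=\pi\big(\rho\mapsto\delta_{\Phi(c(\rho))}(Y)\big).
\end{equation}
The theorem now follows from (A5) and the next two lemmata.

\begin{lemma}[Support of $\nu$]
The measure $\nu$ is supported by $\hat M_\m$.
\end{lemma}

\begin{proof}
Let $\rho_0\in\operatorname{supp}\nu$. Let $\vartheta:E_1\to[0,1]$ be continuous with $\vartheta(\rho_0)>0$. Represent $\pi(\vartheta)$ by self--adjoint elements $X_l\in\U^+_{\Lambda_{l'}}$. Define $t_l$ and even states $\sigma_l,\sigma_l'$ by
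\[
t_l\sigma_l:=\rho_l(\sin X_l\,\cdot\,\sin X_l),\qquad(1-t_l)\sigma_l':=\rho_l(\cos X_l\,\cdot\,\cos X_l).
\]
Then $t_l\to t:=\int\sin^2\vartheta\,\dd\nu>0$.

The state $t_l\sigma_l+(1-t_l)\sigma_l'$ is the average of the two conjugates of $\rho_l$ by $\e^{\pm\mathrm{i}X_l}$. So its entropy is at least $S(\rho_l)$. Its energy differs from that of $\rho_l$ by at most $\|[X_l,U_l]\|$, which is $o(N)$ by \eqref{eq:classes}. The entropy of a mixture of two states exceeds their mean entropy by at most $\ln2$. Therefore
\[
t_lf_{H_l}(\sigma_l)+(1-t_l)f_{H_l}(\sigma'_l)\leq\F(H_l)+o(N).
\]
Since $f_{H_l}(\sigma_l')\geq\F(H_l)$ and $W_l\geq0$, we get $f_{U_l}(\sigma_l)\leq\F(H_l)+o(N)$.

Summability gives $\|U_l-U_{l'}\|=o(N)$. Use as a trial state the product of the Gibbs state of $U_{l'}$ on $\Lambda_{l'}$ and an even ground state of $W_l$ on $\Lambda_l\setminus\Lambda_{l'}$. With (A5) this gives $\F(H_l)\leq N\min g_\m+o(N)$.

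Let $\dd\nu':=t^{-1}\sin^2\vartheta\,\dd\nu$, and let $\rho'$ be the barycenter of $\nu'$. By \eqref{eq:disint} and \eqref{eq:classes}, $\sigma_l(U_l)/N\to\int e_\m\,\dd\nu'$, and the space averages of $\sigma_l$ converge to $\rho'$.

Next, tile $\Lambda_l$ by translates of a fixed cube $Q$, up to $o(N)$ sites, and average over the $|Q|$ shifts of the tiling. Subadditivity and concavity of the entropy give $\lim S(\sigma_l)/N\leq S(\rho'|_{\U_Q})/|Q|$. Letting $Q$ grow, we obtain $\lim S(\sigma_l)/N\leq s(\rho')$. Altogether,
\[
\int e_\m\,\dd\nu'-\beta^{-1}s(\rho')\leq\min g_\m .
\]
Now shrink the support of $\vartheta$ to $\rho_0$. Then $\nu'$ tends to the point mass at $\rho_0$, and $\rho'\to\rho_0$. Since $e_\m$ is continuous and $s$ is upper semi--continuous, $g_\m(\rho_0)\leq\min g_\m$.
\end{proof}

\begin{lemma}[Local equilibrium]
For $\nu$--almost every $\rho$, the state $\omega_\rho$ is a KMS state of $\Phi(c(\rho))$.
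\end{lemma}

\begin{proof}
Let $z=z_l(B)$ and $z'=z_l(B')$. With constants depending on $B$ and $B'$, locality gives
\[
\|[\Phi_Z,z]\|\leq C|Z|\,\|\Phi_Z\|/N,\qquad\|[[\Phi_Z,z],z']\|\leq C|Z|^2\|\Phi_Z\|/N^2 .
\]
Summing over $Z\subseteq\Lambda_l$, we find $\|[U_l^\Phi,z]\|\leq C\|\Phi\|_*$ and
\[
\|[[U_l^\Phi,z],z']\|\leq C\sum_{Z\ni0}\min\{1,|Z|/N\}\,\|\Phi_Z\|\longrightarrow0 .
\]
The same holds for each $\Psi_a$. By the Leibniz rule and dominated convergence in $a$, $[H_l,z]$ is bounded and $[[H_l,z],z']\to0$.

Let $h\in C(E_1)$ be a real polynomial in functions $\rho\mapsto\rho(B)$, with $B$ local, even and self--adjoint. Represent $\pi(h)$ by a fixed self--adjoint polynomial $h_l$ in the $z_l(B)$. By the Leibniz rule again,
\begin{equation}\label{eq:slow}
\sup_l\|[H_l,h_l]\|<\infty,\qquad\|[h_l,[H_l,h_l]]\|\to0 .
\end{equation}

The Gibbs state $\rho_l$ satisfies \eqref{eq:kms} with $[H_l,\cdot]$ in place of $\delta_\Phi$, by (A2). The case $t=0$ says that the sesquilinear form
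\[
\mathcal{E}_l(X,X'):=\beta\rho_l(X^*[H_l,X'])-\rho_l([X^*,X'])
\]
is positive. Since $\rho_l([H_l,h_l^2])=0$, \eqref{eq:slow} gives
\[
\mathcal{E}_l(h_l,h_l)=\tfrac\beta2\,\rho_l([h_l,[H_l,h_l]])\to0 .
\]
Fix $Y\in\U_0$. By \eqref{eq:slow}, $\mathcal{E}_l(Y^*Yh_l,Y^*Yh_l)$ is bounded. The Cauchy--Schwarz inequality thus gives $\mathcal{E}_l(Y^*Yh_l,h_l)\to0$. As $[h_lY^*Y,h_l]\to0$, this means that
\[
\rho_l(h_lY^*Y[H_l,h_l])\to0 .
\]

Now apply \eqref{eq:kms} for $\rho_l$ to the element $Yh_l$. We have
\[
(Yh_l)^*[H_l,Yh_l]=h_lY^*[H_l,Y]h_l+h_lY^*Y[H_l,h_l],
\]
and the last term drops out in the limit. By \eqref{eq:disint} and \eqref{eq:classes},
\[
\int h^2\Big\{\beta\omega_\rho\big(Y^*\delta_{\Phi(c(\rho))}(Y)\big)-(1+t)\omega_\rho(Y^*Y)+\e^t\omega_\rho(YY^*)\Big\}\dd\nu(\rho)\geq0 .
\]
By the Stone--Weierstrass theorem, the functions $h$ are dense in $C(E_1,\R)$. So the expression in braces is real and non--negative almost everywhere. Take $t$ rational and $Y$ in a countable dense subset of each $\U_Z$. By continuity, \eqref{eq:kms} then holds for all $t$ and $Y$ outside a single null set.
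\end{proof}

\chapter{Optimality and Breakdown of the Game}

In this chapter $q=1$ and $A_x=\xi_x:=2a^*_{x,\mathrm{s}}a_{x,\mathrm{s}}-1$, for a fixed spin $\mathrm{s}$. Under the normalized trace $\mathbb{E}_0$, the $\xi_x$ are independent uniform signs. Let $\sigma$ be a state and $m:=\sigma(A)$. Applying \eqref{eq:gibbs} to $X=-A(m)/\beta$, and using $\ln\cosh u\leq u^2/2$, we find
\begin{equation}\label{eq:entropy}
f_0(\sigma)\geq\F(0)+|m|^2/(2\beta).
\end{equation}
Hence $N\Fs=\F(0)$ whenever $T=0$ and $J\geq-1/(2\beta)$.

\section{Repulsions}

\begin{lemma}[Cost of phase coexistence]\label{lem:ising}
Let $d\geq2$. Let $\mathbb{P}$ be the nearest neighbor ferromagnetic Ising measure, with free boundary conditions, on a cube $Q$ of $v=\ell^d$ sites. Let $M:=\sum_{x\in Q}\xi_x$. If $\beta\geq\beta_0(d)$, then
\[
\mathbb{P}(|M|\leq v/2)\leq\e^{-v/(8\ell)} .
\]
\end{lemma}

\begin{proof}
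This is a Peierls argument. Call two edges adjacent if they lie on a common unit square. The contours of a configuration are the connected components of its set of disagreeing edges.

A contour $\zeta$ meets every unit square in an even number of edges, and these squares generate the cycles of $Q$. So $\zeta$ is the edge boundary of a set $Z_\zeta\subseteq Q$ with $|Z_\zeta|\leq v/2$. By (A6), $|Z_\zeta|\leq\ell|\zeta|$ and $|Z_\zeta|\leq|\zeta|^2$.

Flipping the spins in $Z_\zeta$ erases $\zeta$ and no other contour. This has two consequences. First, given distinct $\zeta_1,\dots,\zeta_r$ are all contours with probability at most $\prod_j\e^{-2\beta|\zeta_j|}$. Second, $|M|\geq v-2\Sigma$, where $\Sigma$ is the sum of $|Z_\zeta|$ over the contours present. Expanding the product over contours gives
\[
\ln\mathbb{E}\,\e^{\Sigma/\ell}\leq\sum_\zeta\e^{-2\beta|\zeta|}\big(\e^{|Z_\zeta|/\ell}-1\big)
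\leq\ell^{-1}\sum_\zeta|\zeta|^2\e^{(1-2\beta)|\zeta|}.
\]
There are at most $vC^k$ connected sets of $k$ edges. So the right side is at most $v/(8\ell)$ for large $\beta$. Markov's inequality for the event $\Sigma\geq v/4$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal} ($+$)]
Let $k:=\lfloor n^{1/d}\rfloor$, $\ell:=\lfloor L/k\rfloor$ and $v:=\ell^d$. Choose $k^d$ disjoint cubes of side $\ell$ in $\Lambda$. Let $T:=-\sum\xi_x\xi_y$, summed over nearest neighbor bonds inside these cubes. Let $J_{xy}:=\lambda/v$ if $x$ and $y$ lie in the same cube, and $J_{xy}:=0$ otherwise.

Since $J\geq0$ and $\rho[T](\xi_x)=0$, we have $N\Fs=\F(T)$. Therefore
\[
\beta N(p+\Fs)=k^d\ln\mathbb{E}\,\e^{-\beta\lambda M^2/v}.
\]
Put $a:=\beta\lambda v/4$ and $b:=v/(8\ell)\geq1/8$. By Lemma \ref{lem:ising},
\[
\mathbb{E}\,\e^{-\beta\lambda M^2/v}\leq1-(1-\e^{-a})(1-\e^{-b})\leq\e^{-c_1\min\{a,b\}},
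\]
with a universal $c_1>0$. For the last step, if $\min\{a,b\}\geq2$, bound the middle expression by $2\e^{-\min\{a,b\}}$. Otherwise use $1-u\leq\e^{-u}$ and $b\geq1/8$.

The claim follows because $k^dv\geq2^{-d}N$ and $1/\ell\geq\frac12(n/N)^{1/d}$.
\end{proof}

\section{Attractions}

\begin{proof}[Proof of Theorem \ref{thm:optimal} ($-$)]
We use critical Curie--Weiss models. Take $T=0$ and $n$ disjoint sets of $v:=\lfloor N/n\rfloor$ sites. Let $J_{xy}:=-1/(2\beta v)$ if $x$ and $y$ lie in the same set, and $J_{xy}:=0$ otherwise. By \eqref{eq:entropy},
\[
\beta N(p+\Fs)=n\ln\mathbb{E}_0\,\e^{M^2/(2v)},
\]
where $M$ is a sum of $v$ independent signs.

The logarithm is at least $1/2$, by Jensen's inequality. By Stirling's formula, $\mathbb{P}_0(M=j)\geq c_1v^{-1/2}\e^{-j^2/(2v)}$ for all $|j|\leq v^{3/4}$ with the parity of $v$. So the logarithm is also at least $\frac14\ln v-C$. Together these bounds give a positive multiple of $\ln(\e N/n)$.
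\end{proof}

\section{Necessity of the trace condition}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Theorem \ref{thm:main} (ii) shows that (i) implies (ii). For the converse, take $T=0$ and $\beta:=1/(2K)$. By \eqref{eq:entropy},
\[
\beta N(p+\Fs)=\ln\mathbb{E}_0\,\e^{-\beta\langle\xi,J\xi\rangle}.
\]
Since $J$ has zero diagonal, averaging over all subsets shows that some $Z\subseteq\Lambda$ satisfies
\[
w:=\sum_{x\in Z,\,y\notin Z}J_{xy}^2\geq\tfrac14\Tr J^2 .
\]
For $y\notin Z$ put $\eta_y:=\sum_{x\in Z}J_{xy}\xi_x$. Consider the following trial law. The signs in $Z$ are independent and uniform. Given them, the other signs are independent with means $-\beta\eta_y/2\in[-\frac14,\frac14]$.

Under this law $\mathbb{E}|\eta|^2=w$. A sign with mean $u$ has relative entropy at most $u^2$ with respect to a uniform sign. So the trial law has relative entropy at most $\beta^2w/4$. Its mean energy is at most
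\[
-\beta w+K\beta^2w/4=-7\beta w/8 .
\]
By the Gibbs variational principle, $\beta N(p+\Fs)\geq5\beta^2w/8$. Thus $p+\Fs\geq\beta\Tr J^2/(8N)$, and (ii) implies (i).
\end{proof}

\chapter{Appendix}

The proofs use the following published results.

\medskip
\noindent\textbf{(A1) Fermion lattice systems} \cite{AM}. Even states on disjoint regions have an even product state, whose entropy is the sum of their entropies. The entropy of even states is subadditive over disjoint regions. For a translation invariant finite range interaction $\Phi$, every minimizer of $e_\Phi-\beta^{-1}s$ on $E_1$ is a KMS state of $\Phi$.

\medskip
\noindent\textbf{(A2) Inequalities for Gibbs states.} Let $X$ and $B$ be self--adjoint matrices, let $\rho:=\rho[X]$, and let $\chi(B):=-\partial_t^2\F(X+tB)|_{t=0}$. Both $\chi(B)$ and $\rho([B,[X,B]])$ are non--negative. Ginibre's inequality (\cite{Gi}, see also \cite[Section 2.1]{BT}) states that
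\[
\rho(B^2)-\rho(B)^2\leq\beta^{-1}\chi(B)+\tfrac12\big(\chi(B)\,\rho([B,[X,B]])\big)^{1/2}.
\]
Moreover, $\rho$ satisfies \eqref{eq:kms} with $[X,\cdot]$ in place of $\delta_\Phi$ \cite[Theorem 5.3.15]{BR}.

\medskip
\noindent\textbf{(A3) Von Neumann's min--max theorem.} Let $\mathcal{Y}\subset\R^k$ be compact and let $\mathcal{V}\subset\R^k$ be compact and convex. Then
\[
\min_{y\in\operatorname{co}\mathcal{Y}}\ \max_{u\in\mathcal{V}}\langle u,y\rangle=\max_{u\in\mathcal{V}}\ \min_{y\in\mathcal{Y}}\langle u,y\rangle .
\]
In our applications, $y$ lists the free energy and the relevant expectations of a state, and the first coordinate of $u$ equals $1$.

\medskip
\noindent\textbf{(A4) Clustering in one dimension} \cite[Theorem 1]{KK}. Consider a finite quantum spin chain with interactions of bounded range and strength, not necessarily translation invariant. In its Gibbs state, the truncated correlation of two observables of norm one at distance $r$ is at most $c_1\exp(-\sqrt{r/\xi_\beta})$. The constants $c_1$ and $\xi_\beta$ depend on $\beta$ and on the bounds for the interaction, but not on the length of the chain.

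\medskip
\noindent\textbf{(A5) Translation invariant models} \cite[Lemma 1.29, Theorems 2.12, 2.21, 2.39]{BP}. The functional $s$ is weak$^*$--upper semi--continuous on $E_1$. For $\m\in\mathcal{M}_1$ one has $\lim p_l=-\min g_\m$, and $\mathit{\Omega}^\sharp_\m$ is the closed convex hull of $\hat M_\m$. Every $\rho\in\hat M_\m$ minimizes $e_{\Phi(c(\rho))}-\beta^{-1}s$, and satisfies $c(\rho)=c_-+\mathrm{r}^\m_+(c_-)$ for some $c_-\in\mathcal{C}^\sharp_\m$. These facts are needed only for Theorem \ref{thm:limit} and its corollary.

\medskip
\noindent\textbf{(A6) Edge isoperimetry in a cube} \cite{BL}. If $Z\subseteq\{1,\dots,\ell\}^d$ and $0<|Z|\leq\ell^d/2$, then the number of edges joining $Z$ to its complement in the cube is at least
\[
\min_{1\leq r\leq d}r\,|Z|^{1-1/r}\ell^{d/r-1}\geq|Z|^{1-1/d}.
\]

\backmatter
\begin{thebibliography}{BBZKT}

\bibitem[AM]{AM} H. Araki and H. Moriya, Equilibrium statistical mechanics of fermion lattice systems, \emph{Rev. Math. Phys.} \textbf{15} (2003).

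\bibitem[Au]{Au} F. Augeri, A transportation approach to the mean-field approximation, \emph{Probab. Theory Related Fields} \textbf{180} (2021).

\bibitem[BM]{BM} A. Basak and S. Mukherjee, Universality of the mean-field for the Potts model, \emph{Probab. Theory Related Fields} \textbf{168} (2017).

\bibitem[BF]{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} \textbf{3} (1981).

\bibitem[Be]{Be} T. Bergamaschi, Improved product-state approximation algorithms for quantum local Hamiltonians, arXiv:2210.08680.

\bibitem[Bo]{Bo} N. N. Bogoliubov Jr., \emph{A Method for Studying Model Hamiltonians}, Pergamon, 1972.

\bibitem[BBZKT]{BBZKT} N. N. Bogoliubov Jr., J. G. Brankov, V. A. Zagrebnov, A. M. Kurbatov and N. S. Tonchev, Some classes of exactly soluble models of problems in quantum statistical mechanics: the method of the approximating Hamiltonian, \emph{Russian Math. Surveys} \textbf{39} (1984).

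\bibitem[BL]{BL} B. Bollob\'as and I. Leader, Edge-isoperimetric inequalities in the grid, \emph{Combinatorica} \textbf{11} (1991).

\bibitem[BT]{BT} J. G. Brankov and N. S. Tonchev, Generalized inequalities for the Bogoliubov--Duhamel inner product with applications in the Approximating Hamiltonian Method, \emph{Condens. Matter Phys.} \textbf{14} (2011), 13003.

\bibitem[BR]{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[BP]{BP} J.-B. Bru and W. de Siqueira Pedra, Non-cooperative equilibria of Fermi systems with long range interactions, \emph{Mem. Amer. Math. Soc.} \textbf{224} (2013), no. 1052; arXiv:1902.08047.

\bibitem[BP2]{BP2} J.-B. Bru and W. de Siqueira Pedra, Inhomogeneous Fermi and quantum spin systems on lattices, \emph{J. Math. Phys.} \textbf{53} (2012).

\bibitem[BPL]{BPL} J.-B. Bru, W. de Siqueira Pedra and A. O. Lopes, Abstract theory of Bogoliubov linearizations with application to nonlinear thermodynamic formalism, arXiv:2605.23576.

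\bibitem[BPM]{BPM} J.-B. Bru, W. de Siqueira Pedra and R. S. Yamaguti Miada, On the equivalence of the KMS condition and the variational principle for quantum lattice systems with mean-field interactions, in \emph{Theoretical Physics, Wavelets, Analysis, Genomics}, Birkh\"auser, 2023.

\bibitem[BPR]{BPR} J.-B. Bru, W. de Siqueira Pedra and K. Rodrigues Alves, From short-range to mean-field models in quantum lattices, arXiv:2203.01021.

\bibitem[DMNR]{DMNR} W. De Roeck, C. Maes, K. Neto\v{c}n\'y and L. Rey-Bellet, A note on the non-commutative Laplace--Varadhan integral lemma, \emph{Rev. Math. Phys.} \textbf{22} (2010).

\bibitem[El]{El} R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, arXiv:1811.11530.

\bibitem[EG]{EG} R. Eldan and R. Gross, Decomposition of mean-field Gibbs distributions into product measures, arXiv:1708.05859.

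\bibitem[FSV]{FSV} M. Fannes, H. Spohn and A. Verbeure, Equilibrium states for mean field models, \emph{J. Math. Phys.} \textbf{21} (1980).

\bibitem[Gi]{Gi} J. Ginibre, On the asymptotic exactness of the Bogoliubov approximation for many boson systems, \emph{Comm. Math. Phys.} \textbf{8} (1968).

\bibitem[KK]{KK} Y. Kimura and T. Kuwahara, Clustering theorem in 1D long-range interacting systems at arbitrary temperatures, \emph{Comm. Math. Phys.} (2025); arXiv:2403.11431.

\bibitem[Sc]{Sc} R. H. Schonmann, Second order large deviation estimates for ferromagnetic systems in the phase coexistence region, \emph{Comm. Math. Phys.} \textbf{112} (1987).

\bibitem[St]{St} R. M. Starr, Quasi-equilibria in markets with non-convex preferences, \emph{Econometrica} \textbf{37} (1969).

\end{thebibliography}
\end{document}
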